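\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,natbib,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\us}{\underline s}
\newcommand{\uf}{\underline f}
\newcommand{\um}{\underline m}

\title{A Short Proof of the Two-Moment Dichotomy\\ for Scoring Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{feffer} shows that equilibrium bids in a first-score auction can be computed either from two moments of the type distribution or from no finite number of them. This paper gives a short proof under weaker hypotheses. I place the types in two clusters and shift weight from one to the other. Three payoff bounds and the intermediate value theorem show that, if finitely many moments suffice, sellers with the same break-even score have proportional profit functions. The auction is then a first-price auction in different units, and its bids are determined by a ratio of two moments. The argument uses no first-order condition and does not require equilibrium to be unique.
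\end{abstract}

\section{Introduction}

How much must a seller know about his industry in order to bid for a public contract? In a first-price auction with two bidders, two numbers are enough: the probability that the rival is weaker, and the rival's mean cost when he is. Procurement auctions often rank bids by a score that combines price and quality, and sellers differ in both their fixed and their marginal costs. Which rivals count as weaker can then depend on the whole distribution of costs. One might expect some scoring rules to call for three moments of this distribution, others for four, and so on. The main theorem of \citet{feffer} says that this never happens: if any finite number of moments is enough, then two are.

\medskip\noindent\textbf{Results.} I give a new proof of this theorem, built around a property of the auction's primitives. An auction has \emph{proportional profits} if any two types who break even at the same score have the same profit, as a function of the score they bid, up to a constant factor. Such an auction is a first-price auction after a change of units, so two moments suffice.

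The substance of the theorem is that finitely many moments force this property. To see why, put mass $\alpha$ near the weakest type and the remaining mass near a type $\tau$. Competition within the second cluster holds $\tau$ to what he would earn by just outbidding the first. A stronger type $\theta$ has that option too, which gives an upper bound on the ratio of $\tau$'s payoff to $\theta$'s. Since $\tau$ can match $\theta$'s score, there is also a lower bound. If $\theta$ uses finitely many moments, his score moves continuously with $\alpha$, and it passes through every score at which we need to compare the two bounds. That comparison yields proportionality.

The proof also gives the two moments explicitly and recovers Feffer's test on the scoring rule. A separate argument, which the main proof does not use, extends the theorem to bids that are discontinuous functions of the moments when profit functions are smooth.

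\medskip\noindent\textbf{Related literature.} The theorem, the two-moment formula and the test are due to \citet{feffer}, whose proof is the only earlier one I know. It first uses first-order conditions to represent equilibrium bids at an arbitrary distribution. It then differentiates a bid with respect to the distribution, analyzes this derivative on the types that beat the bidder and on those that narrowly lose to him, and obtains a rank contradiction from $n+2$ distributions. Along the way it relies on uniqueness of equilibrium, on the differential equation for the score distribution in \citet{hhnt}, and on differentiability of bids in fixed costs. The proof below needs none of these steps or inputs. The only auction it solves is the ordinary first-price auction.

Several ingredients are borrowed. The reduction of a quasilinear scoring auction to a first-price auction comes from \citet{che} and \citet{ac08}. \citet{hnt} treat a general scoring auction as an auction in scores with nonlinear utility, as I do. The payoff bound for a cluster adapts the familiar two-type auction, as in \citet{mr}. \citet{feffer} also uses concentrated distributions, in the proof of his Theorem 2, to identify the equilibrium order once it is known to be invariant. Finally, the extension in Section \ref{sec:discussion} moves within a level set of the moments, an idea common in lower bounds for elicitation \citep{fk}.

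\section{Model}\label{sec:model}

\subsection{The Auction}

The setting is that of \citet{feffer}. Two sellers each submit a contract $(p,q)\in\mathbb R_+\times[0,1]$, consisting of a price and a quality. The buyer ranks contracts by a smooth scoring rule $\Phi(p,q)$ that is strictly decreasing in $p$ and strictly increasing in $q$. In a \textbf{first-score auction}, the contract with the higher score is carried out.

A seller's type is $\theta=(m,f)\in\Theta=[\um,\bar m]\times[\uf,\bar f]\subset\mathbb R^2_{++}$. If he wins with $(p,q)$, his profit is $p-mq^\eta-f$, where $\eta\ge1$. I call $p-mq^\eta$ his \emph{margin}. Types are independent draws from some $g\in\mathcal G$, the set of strictly positive probability densities on $\Theta$.

\subsection{Break-Even Contracts}

For $z\ge\uf$, the highest score that leaves a margin of $z$ is
\begin{equation}\label{eq:beta}
\beta(m,z)=\max_{q\in[0,1]}\Phi(z+mq^\eta,q).
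\end{equation}
The function $\beta$ is continuous, strictly decreasing in $z$ and nonincreasing in $m$. The number $\beta(\theta)$ is type $\theta$'s \emph{break-even score}: any higher score brings him a loss. I retain one consequence of Feffer's regularity conditions.

\begin{assumption}\label{as:reg}
The maximizer $q_{BE}(m,z)$ in \eqref{eq:beta} is unique and positive.\footnote{Let $P(s,q)$ be the price at which quality $q$ scores $s$. For $s=\beta(m,z)$, the maximizers in \eqref{eq:beta} are those of $P(s,q)-mq^\eta$. Feffer's Assumption 1(b) serves to make this maximizer unique and interior. Its printed signs have to be reversed, because $P$ increases in $q$: the conditions are that $P$ is strictly concave in $q$, with $P_q(s,0)>\bar m$ and $P_q(s,1)<\um$. I do not use his Assumptions 1(a) and 2(b).}
\end{assumption}

Write $p_{BE}=z+mq_{BE}^\eta$, and call $(p_{BE},q_{BE})(m,z)$ the break-even contract of $(m,z)$. Let $\omega=(\bar m,\bar f)$ be the weakest type, and let $\us=\beta(\omega)$. Since $\beta(m,\bar m+\bar f)\le\us$, for each $s\in[\us,\beta(m,\uf)]$ there is a unique $v(s,m)\in[\uf,\bar m+\bar f]$ such that
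\[\beta(m,v(s,m))=s.\]
The function $v$ is continuous, and it is strictly decreasing in $s$. By \eqref{eq:beta}, $v(s,m)$ is the largest margin available at score $s$, and the break-even contract of $(m,v(s,m))$ attains it. Type $\theta$'s best profit from winning with score $s$ is therefore
\[u(s,\theta)=v(s,m)-f,\qquad \us\le s\le\beta(\theta).\]
This is positive except at $s=\beta(\theta)$.

\subsection{Solution Concept}

An \textbf{equilibrium} at $g$ is a measurable assignment of contracts to types such that the distribution function $H$ of the resulting scores is continuous, and every type's contract maximizes $H(\Phi(p,q))\,(p-mq^\eta-f)$. A \textbf{moment} is a map $g\mapsto\int\zeta g$, where $\zeta:\Theta\to\mathbb R$ is bounded and measurable.

\begin{definition}\label{def:moments}
An auction can be \textbf{implemented in $n$-moment strategies} if there are equilibria, one at each $g\in\mathcal G$, in which every type $\theta$ bids
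\[\varphi_\theta\big(M^1_\theta(g),\dots,M^n_\theta(g)\big)\]
for some moments $M^1_\theta,\dots,M^n_\theta$ and some differentiable function $\varphi_\theta$.\footnote{This combines Feffer's Definition 5 and Assumption 2(a). Differentiability is required at the values the moments take, as it must be for his ratio of two moments to qualify. In his setting the symmetric equilibrium is unique and $H$ has a density, so the equilibria in the definition are the ones he studies.}
\end{definition}

Given an equilibrium, let $s^*(\theta)$ be type $\theta$'s score, $X(\theta)=H(s^*(\theta))$ his probability of winning, and $U(\theta)$ his expected payoff. The next lemma lists everything I use about equilibria in general.

\begin{lemma}\label{lem:basic}
In any equilibrium at $g$:
\begin{enumerate}[(a)]
\item $X$ is uniformly distributed on $[0,1]$ under $g$.
\item If $X(\theta)>0$, then $\us\le s^*(\theta)\le\beta(\theta)$ and $U(\theta)=X(\theta)\,u(s^*(\theta),\theta)$.
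\end{enumerate}
In particular, $H(t)\ge\mathbb P_g(\beta\le t)$ for all $t$, and $U(\theta)\le X(\theta)\,u(\us,\theta)$ for all $\theta$.
\end{lemma}

\section{Characterization}\label{sec:results}

\begin{theorem}[\citealp{feffer}, Theorem 1]\label{thm:main}
If a first-score auction can be implemented in $n$-moment strategies for some finite $n$, then it can be implemented in $2$-moment strategies.
\end{theorem}

The proof passes through the following property.

\begin{definition}
An auction has \textbf{proportional profits} if, whenever two types $\theta,\theta'$ with fixed costs below $\bar f$ have the same break-even score $b$, the ratio $u(s,\theta')/u(s,\theta)$ is constant on $[\us,b)$.
\end{definition}

Section \ref{sub:two} shows that this property gives $2$-moment strategies. Section \ref{sub:finite} shows that $n$-moment strategies give this property. Together these prove Theorem \ref{thm:main}, and Appendices \ref{app:basic}--\ref{app:finite} contain the entire argument. Section \ref{sub:test} relates the property to Feffer's test.

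\subsection{Strategizing with Two Moments}\label{sub:two}

With proportional profits, a single increasing function $w$ converts scores into money for all types:
\begin{equation}\label{eq:fpa}
u(s,\theta)=a(m)\,\big[w(\beta(\theta))-w(s)\big],\qquad a(m)>0.
\end{equation}
Up to the irrelevant factor $a(m)$, this is the profit of a first-price bidder with value $w(\beta(\theta))$ who bids $w(s)$. The usual first-price equilibrium then gives the following result.

\begin{proposition}\label{prop:two}
An auction with proportional profits can be implemented in $2$-moment strategies. A type $\theta=(m,f)$ with $\beta(\theta)>\us$ bids the break-even contract of $(m,z)$, where
\begin{equation}\label{eq:ratio}
z=\frac{\int_{\{\beta(\tau)\le\beta(\theta)\}}v(\beta(\tau),m)\,g(\tau)\,d\tau}{\int_{\{\beta(\tau)\le\beta(\theta)\}}g(\tau)\,d\tau}.
\end{equation}
A type with $\beta(\theta)=\us$ bids his own break-even contract.
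\end{proposition}

\subsection{Two Clusters and Finite Moments}\label{sub:finite}

Fix types $\tau$ and $\theta$ with $\us<\beta(\tau)<\beta(\theta)$. For small $\delta>0$, let $A_\omega$ and $A_\tau$ be the sets of types at $\ell^1$-distance at most $\delta$ from $\omega$ and from $\tau$. Choose $g_1\in\mathcal G$ with mass above $1-\delta$ on $A_\omega$, and $g_0\in\mathcal G$ with mass above $1-\delta$ on $A_\tau$. Set
\[g_\alpha=\alpha g_1+(1-\alpha)g_0,\qquad 0\le\alpha\le1.\]
Below, $o(1)$ denotes a term that vanishes as $\delta\to0$, uniformly over $\alpha$ and over equilibria.

\begin{lemma}\label{lem:clusters}
In any equilibrium at $g_\alpha$:
\begin{enumerate}[(a)]
\item $U(\tau)\le\alpha\,u(\us,\tau)+o(1)$;
\item $U(\theta)\ge\alpha\,u(\us,\theta)-o(1)$;
\item $U(\theta)\ge u(\beta(\tau),\theta)-o(1)$.
\end{enumerate}
\end{lemma}

Part (a) holds because someone in $\tau$'s cluster must lose to nearly all the rest of it. Parts (b) and (c) are what $\theta$ earns by outbidding one cluster or both.

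Let $\rho(t)=u(t,\tau)/u(t,\theta)$. By the lemma, $U(\tau)/U(\theta)$ is at most about $\rho(\us)$. If $\theta$ bids $s$, then $\tau$ can do the same, so this payoff ratio is at least $\rho(s)$. When $\theta$'s score is continuous in $\alpha$, we can make it equal any given $s\in(\us,\beta(\tau))$, and so $\rho(s)\le\rho(\us)$. As the two break-even scores merge, the roles of the types become symmetric and the inequality becomes an equality.

\begin{proposition}\label{prop:finite}
An auction that can be implemented in $n$-moment strategies for some finite $n$ has proportional profits.
\end{proposition}

\subsection{Testing for Proportional Profits}\label{sub:test}

The two propositions also recover the test in Proposition 4 of \citet{feffer}. I state it on the full range of margins that enter \eqref{eq:ratio}, which can extend above $\bar f$.

\begin{corollary}\label{cor:test}
An auction can be implemented with finitely many moments if and only if, for every $m$, the function $q_{BE}(m,z)^\eta$ is affine in $z$ on $[\uf,v(\us,m)]$.
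\end{corollary}

\section{Discussion}\label{sec:discussion}

\textbf{Equilibrium invariance.} In the equilibrium of Proposition \ref{prop:two}, the seller with the higher break-even score wins at every distribution. Feffer's equilibrium invariance, which is the intermediate step of his proof, thus follows here as a by-product.

\medskip\noindent\textbf{Discontinuous strategies.} The proof of Proposition \ref{prop:finite} uses Definition \ref{def:moments} only to know that a type's score is continuous along line segments in $\mathcal G$. So it shows more than was claimed: without proportional profits, some type's bid is discontinuous in the distribution. This raises the question of whether a discontinuous function of finitely many moments could describe the bid. Such functions are excluded by Feffer's Assumption 2(a), and hence lie outside Theorem \ref{thm:main}. When profit functions are smooth, they do not help.

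\begin{proposition}\label{prop:rough}
Suppose each $v(\cdot,m)$ is twice continuously differentiable with negative first derivative. Then Proposition \ref{prop:finite} and Theorem \ref{thm:main} remain true when the functions $\varphi_\theta$ are arbitrary.
\end{proposition}

The idea is that a cluster of some fixed mass can be planted anywhere without changing a given finite list of moments. A well-placed cluster makes the original bid impossible.

\begin{thebibliography}{9}

\bibitem[Asker and Cantillon(2008)]{ac08}
John Asker and Estelle Cantillon.
\newblock Properties of scoring auctions.
\newblock \emph{RAND Journal of Economics}, 39(1):69--85, 2008.

\bibitem[Che(1993)]{che}
Yeon-Koo Che.
\newblock Design competition through multidimensional auctions.
\newblock \emph{RAND Journal of Economics}, 24(4):668--680, 1993.

\bibitem[Feffer(2024)]{feffer}
Joseph Feffer.
\newblock Scoring auctions with coarse beliefs.
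\newblock arXiv:2410.06150, 2024.

\bibitem[Frongillo and Kash(2015)]{fk}
Rafael Frongillo and Ian~A. Kash.
\newblock Elicitation complexity of statistical properties.
\newblock arXiv:1506.07212, 2015.

\bibitem[Hanazono et~al.(2013)]{hnt}
Makoto Hanazono, Jun Nakabayashi, and Masanori Tsuruoka.
\newblock Procurement auctions with general price-quality evaluation.
\newblock KIER Discussion Paper 845, Kyoto University, 2013.

\bibitem[Hanazono et~al.(2016)]{hhnt}
Makoto Hanazono, Yohsuke Hirose, Jun Nakabayashi, and Masanori Tsuruoka.
\newblock Theory, identification, and estimation for scoring auctions.
\newblock Working paper, 2016.

\bibitem[Maskin and Riley(1985)]{mr}
Eric Maskin and John Riley.
\newblock Auction theory with private values.
\newblock \emph{American Economic Review}, 75(2):150--155, 1985.

\end{thebibliography}

\appendix

\section{Proofs from Section \ref{sec:model}}\label{app:basic}

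\begin{proof}[Proof of Lemma \ref{lem:basic}]
Part (a) holds because $H$ is continuous. For (b), every type can secure zero, so a type who sometimes wins bids at most $\beta(\theta)$ and uses the best contract at his score. It remains to verify the usual boundary condition, that $H=0$ below $\us$.

Suppose that $X(\omega)>0$, and let $z\ge\bar f$ be $\omega$'s margin. His contract is the break-even contract of $(\bar m,z)$, since otherwise he could raise both his score and his margin. Its quality $q$ is therefore positive. Take any other type $\theta=(\bar m-d_1,\bar f-d_2)$. Neither type gains by copying the other's contract. Adding these two constraints, and using that $\theta$'s quality is at most one, gives
\[X(\theta)(d_1+d_2)\ge X(\omega)(q^\eta d_1+d_2).\]
Hence $X\ge q^\eta X(\omega)>0$ everywhere, contradicting (a).

So $X(\omega)=0$, and $\omega$ earns zero. He can bid scores just below $\us$ at a positive profit, so $H$ vanishes at those scores, and hence at all scores below $\us$.
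\end{proof}

\section{Proofs from Section \ref{sub:two}}\label{app:two}

\begin{proof}[Proof of Proposition \ref{prop:two}]
\emph{Change of units.} Fix $s_1\in(\us,\beta(\bar m,\uf))$ and define
\[a(m)=v(\us,m)-v(s_1,m)>0,\qquad w_m(s)=\frac{v(\us,m)-v(s,m)}{a(m)}.\]
Suppose $\us\le s<\beta(m,\uf)$, and choose $f\in(\uf,\bar f)$ with $\beta(m,f)>\max\{s,s_1\}$. For each $m'$ near $m$ there is an $f'\in(\uf,\bar f)$ with $\beta(m',f')=\beta(m,f)$. These two types have proportional profits, so $w_{m'}(s)=w_m(s)$. Thus $m\mapsto w_m(s)$ is locally constant, and hence constant, on the interval $\{m:\beta(m,\uf)>s\}$, which contains $\um$. With $w=w_{\um}$, we obtain
\begin{equation}\label{eq:affine}
v(s,m)=v(\us,m)-a(m)\,w(s).
\end{equation}
By continuity this also holds at $s=\beta(m,\uf)$. Since $f=v(\beta(\theta),m)$, equation \eqref{eq:fpa} follows.

\smallskip\emph{Equilibrium.} Let $x(\theta)=w(\beta(\theta))$, with range $[0,\bar x]$ and distribution function $F$ under $g$. Then $F$ is continuous, because $x$ is strictly decreasing in $f$. It is strictly increasing on $[0,\bar x]$, because $x$ is continuous and $g>0$. So the first-price bid $B(y)=\E_g[x\mid x\le y]$, with $B(0)=0$, is continuous, strictly increasing and at most $y$.

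Let each type $\theta$ bid the score $w^{-1}(B(x(\theta)))$ with his best contract. A score $s\in[\us,\beta(\theta)]$ with $w(s)=B(y)$ then pays him
\[a(m)\,F(y)\,\big[x(\theta)-B(y)\big]=a(m)\int_0^y\big(x(\theta)-x'\big)\,dF(x'),\]
which is largest at $y=x(\theta)$. Raising $w(s)$ above $B(\bar x)$ only lowers his profit, and scores outside $[\us,\beta(\theta)]$ pay at most zero. This is therefore an equilibrium. By \eqref{eq:affine}, its margin is the ratio of two moments in \eqref{eq:ratio}, or the constant $f$ if $\beta(\theta)=\us$.

\smallskip\emph{Differentiability.} Let $e(s,m)=q_{BE}(m,v(s,m))^\eta$, which is continuous because the maximizer in \eqref{eq:beta} is unique. Sellers with marginal costs $m<m'$ can use each other's contracts at score $s$, so
\begin{equation}\label{eq:envelope}
e(s,m')\le\frac{v(s,m)-v(s,m')}{m'-m}\le e(s,m),\qquad\text{and hence}\qquad \frac{\partial v}{\partial m}=-e.
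\end{equation}
Differentiating \eqref{eq:affine} in $m$ shows that $e(s,m)$ is affine in $w(s)$, and so in $z=v(s,m)$. Thus $q_{BE}(m,z)^\eta$ is a positive affine function of $z\in[\uf,v(\us,m)]$. The ratio \eqref{eq:ratio} has a positive denominator and lies in the interior of this interval, so the contract is a smooth function of the two moments.
\end{proof}

\section{Proofs from Section \ref{sub:finite}}\label{app:finite}

\begin{proof}[Proof of Lemma \ref{lem:clusters}]
(a) The mass of $A_\tau$ exceeds $\max\{0,1-\alpha-\delta\}$, which by Lemma \ref{lem:basic} is the mass of $\{X>\alpha+\delta\}$. So some $\tau'\in A_\tau$ has $X(\tau')\le\alpha+\delta$. He can copy $\tau$'s contract at an extra cost of at most $\delta$, so
\[U(\tau)\le U(\tau')+\delta\le(\alpha+\delta)\,u(\us,\tau')+\delta=\alpha\,u(\us,\tau)+o(1).\]

(b) Type $\theta$ can bid the score $\max_{A_\omega}\beta=\us+o(1)$. By Lemma \ref{lem:basic}, it wins with probability at least $\alpha(1-\delta)$.

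(c) He can also bid $\max_{A_\omega\cup A_\tau}\beta=\beta(\tau)+o(1)$, which wins with probability at least $1-\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Fix types $\tau,\theta$ and a score $s$ with $\us<s<\beta(\tau)<\beta(\theta)$, and let $\rho(t)=u(t,\tau)/u(t,\theta)$. Consider the $n$-moment equilibria at the distributions $g_\alpha$, with $\delta$ small. By Lemma \ref{lem:clusters}(c), $U(\theta)$ is bounded away from zero, so Lemma \ref{lem:basic}(b) applies to $\theta$. Since $\tau$ can match $\theta$'s score,
\begin{equation}\label{eq:match}
\rho(s^*(\theta))\le\frac{U(\tau)}{U(\theta)}\qquad\text{whenever } s^*(\theta)\le s.
\end{equation}

At $\alpha=0$, the right side of \eqref{eq:match} is $o(1)$ by Lemma \ref{lem:clusters}(a), while $\rho$ is bounded away from zero on $[\us,s]$. So $\theta$ bids above $s$. At $\alpha=1$, Lemma \ref{lem:clusters}(b) gives $U(\theta)>u(s,\theta)$, so $\theta$ bids below $s$. His moments are affine in $\alpha$ and $\Phi\circ\varphi_\theta$ is continuous, so he bids exactly $s$ at some $\alpha$. There, \eqref{eq:match} and Lemma \ref{lem:clusters}(a) and (b) give
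\[\rho(s)\,U(\theta)\le U(\tau)\le\alpha\,u(\us,\tau)+o(1)\le\rho(\us)\,U(\theta)+o(1).\]
Dividing by $U(\theta)$ and letting $\delta\to0$ yields $\rho(s)\le\rho(\us)$.

Now let $\theta,\theta'$ have fixed costs below $\bar f$ and the same break-even score $b$, and let $s\in(\us,b)$. Apply the last inequality with $\tau=\theta'+(0,d)$ and let $d\downarrow0$:
\[\frac{u(s,\theta')}{u(s,\theta)}\le\frac{u(\us,\theta')}{u(\us,\theta)}.\]
Exchanging $\theta$ and $\theta'$ gives equality.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The remaining appendices prove the two supplementary results.

\section{Proofs from Section \ref{sub:test}}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Necessity follows from Proposition \ref{prop:finite} and the last step of Appendix \ref{app:two}. Conversely, suppose $q_{BE}(m,z)^\eta=c_1(m)z+c_0(m)$. The coefficients are continuous, as they are determined by the values at $z=\uf$ and $z=\bar f$. Equation \eqref{eq:envelope} did not use proportional profits. It shows that each $v(s,\cdot)$ solves the same linear equation $\partial v/\partial m=-c_1v-c_0$ on an interval starting at $\um$. Hence $v(s,m)=k_1(m)\,v(s,\um)+k_0(m)$ with $k_1>0$, and
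\[u(s,\theta)=k_1(m)\,\big[v(s,\um)-v(\beta(\theta),\um)\big].\]
Profits are proportional, and Proposition \ref{prop:two} applies.
\end{proof}

\section{Proofs from Section \ref{sec:discussion}}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Suppose proportionality fails for types $\theta,\theta'$ with break-even score $b$, and let $r(t)=u(t,\theta')/u(t,\theta)$. Label the types so that $r(t_0)>r(\us)$ for some $t_0\in(\us,b)$. Suppose also that there are equilibria, one at each $g$, in which $\theta$'s score depends on $g$ only through a vector of moments $M(g)=\int\zeta g\in\mathbb R^n$. We derive a contradiction.

\smallskip\emph{Step 1: There is a nonempty open interval $I\subset(\us,b)$ such that each $s\in I$ is the unique maximizer of $u(\cdot,\tau)/u(\cdot,\theta)$ on $[\us,\beta(\tau)]$ for some type $\tau$ with $s<\beta(\tau)<b$.}

Use $y=1/u(t,\theta)$ as the coordinate on $[\us,b)$, so that $r$ is a $C^2$ function of $y$. For $\tau=\theta'+(0,d)$, the ratio in question is $r(y)-d\cdot y$. This expression is nonpositive from the score $\beta(\tau)$ onward. For small $d>0$ it is positive at $t_0$, and larger there than at $\us$. Its maximizers therefore exist, correspond to scores in $(\us,\beta(\tau))$, and solve $r'(y)=d$.

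The maximum is convex in $d$, and each maximizer $y$ gives a subgradient $-y$. So the maximizer is unique for all but countably many $d$. By Sard's theorem, the critical values of the $C^1$ function $r'$ have measure zero. We can thus choose a small $d_0$ with a unique maximizer $y_0$ and $r''(y_0)\ne0$. For $d$ near $d_0$, the maximizers lie in a fixed compact set, and so by continuity they lie near $y_0$, where $r'$ is invertible. They are therefore unique and sweep out an open interval.

\smallskip\emph{Step 2: Type $\theta$ bids in $I$ at some $g\in\mathcal G$.}

Take $t\in I$ and a type $\tau=\theta+(0,d)$ with $d>0$ and $\beta(\tau)>t$. Consider $g_\alpha$ for this $\tau$, with $\alpha=u(t,\tau)/u(\us,\tau)\in(0,1)$. The bid used in Lemma \ref{lem:clusters}(b) secures $\alpha\,u(\us,\tau)-o(1)=u(t,\tau)-o(1)$ for every type in $A_\tau$. By Lemma \ref{lem:basic}, all these types win with probability at least $\alpha-o(1)$. Their mass exceeds $1-\alpha-\delta$ and $X$ is uniform, so one of them wins with probability $1-o(1)$. Type $\theta$ can copy him, and $\tau$ can copy $\theta$. With Lemma \ref{lem:clusters}(a), this gives
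\[u(t,\tau)+d-o(1)\le U(\theta)\le U(\tau)+d\cdot X(\theta)\le u(t,\tau)+d\cdot X(\theta)+o(1).\]
So $X(\theta)\to1$ and $U(\theta)\to u(t,\theta)$ as $\delta\to0$. Hence $s^*(\theta)\to t$.

\smallskip\emph{Step 3: For this $g$ there is an $\ep\in(0,1)$ such that, for every $h\in\mathcal G$, some $g'\in\mathcal G$ satisfies $M(\ep h+(1-\ep)g')=M(g)$.}

The set $M(\mathcal G)$ is convex and bounded. Suppose a linear functional $\ell$ is minimized over it at $M(g)$. Then $\int\ell(\zeta)g$ equals the essential infimum of $\ell(\zeta)$. Since $g>0$, the function $\ell(\zeta)$ is constant almost everywhere, and so $\ell$ is constant on $M(\mathcal G)$. By the supporting hyperplane theorem, $M(g)$ lies in the relative interior of $M(\mathcal G)$. Thus $M(g)+\frac{\ep}{1-\ep}\big(M(g)-M(h)\big)\in M(\mathcal G)$ for all $h$ once $\ep$ is small.

\smallskip\emph{Step 4: Contradiction.}

Let $s\in I$ be $\theta$'s score at $g$, and now let $\tau$ be the type that Step 1 associates with $s$. By Step 3, for each $k$ there is a distribution with mass at least $3\ep/4$ within $1/k$ of $\tau$ at which $\theta$ still bids $s$. Let $\pi_k$ be his probability of winning there. The types with $X=0$ or $|X-\pi_k|<\ep/3$ have mass at most $2\ep/3$. So some $\tau_k$ within $1/k$ of $\tau$ wins with a probability $\pi'_k>0$ satisfying $|\pi'_k-\pi_k|\ge\ep/3$. Let $t_k\in[\us,\beta(\tau_k)]$ be his score.

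Pass to a subsequence along which $(\pi_k,\pi_k',t_k)\to(\pi,\pi',t)$, and let $\lambda=u(s,\tau)/u(s,\theta)$. Then
\[\pi\,u(s,\tau)\le\pi'\,u(t,\tau)\le\lambda\pi'\,u(t,\theta)\le\lambda\pi\,u(s,\theta)=\pi\,u(s,\tau).\]
The first and third inequalities are the limits of the incentive constraints of $\tau_k$ and of $\theta$, and the second is Step 1. All three must be equalities. Since $s$ is the unique maximizer in Step 1, either $\pi'=0$ or $t=s$. In both cases the first equality gives $\pi=\pi'$, contradicting $|\pi'-\pi|\ge\ep/3$.
\end{proof}

\end{document}
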